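# On Vector versus Scalar Linear Solvability of Multicast Networks: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sun, Yang, Long, Yin and Li on vector linear network coding (LNC) states that, for each prime $p$ and infinitely many $L$, some multicast network has a vector linear solution of dimension $L$ over $\mathrm{GF}(p)$ and no scalar linear solution over any field of size at most $p^L$. This paper proves the theorem in a few lines, for every prime power $q$ in place of $p$ and every $L\ge 2$. The network has source dimension 2, and its vector solution is part of its definition. Scalar solutions are excluded by counting one-dimensional subspaces. We also show that the network is scalar linearly solvable over $\mathrm{GF}(q')$ exactly when $q'\ge q+q^2+\cdots+q^L$, and that no larger separation is possible at source dimension 2.

**Keywords.** Vector network coding, scalar network coding, multicast networks, alphabet size, blocking sets.

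## I. Introduction

In *scalar* linear network coding (LNC) [1], [2], an edge carries one element of a finite field, and a node sends linear combinations of what it receives. In *vector* LNC [3], an edge carries $L$ elements of $\mathrm{GF}(q)$, and the coefficients are $L\times L$ matrices. Multiplication in $\mathrm{GF}(q^L)$ is $\mathrm{GF}(q)$-linear, so vector LNC does at least as well as scalar LNC at alphabet size $q^L$.

Ebrahimi and Fragouli [4] conjectured that vector LNC can need a strictly smaller alphabet on a multicast network. The main theorem of Sun, Yang, Long, Yin and Li [5, Corollary 11] is the following form of this conjecture.

- Given any prime $p$, there are infinitely many $L$ for which some multicast network has a vector linear solution of dimension $L$ over $\mathrm{GF}(p)$, and has no scalar linear solution over $\mathrm{GF}(q')$ for any $q'\le p^L$.

The argument in [5] starts from a scalar solvability criterion [6] for a class of five-layer networks. It adds a matrix criterion for vector solvability, a study of the divisors of $p^L-1$, and a second network that excludes the smaller fields.

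Two other routes to the theorem are known. Etzion and Wachter-Zeh [7] use generalized combination networks, the basic one having source dimension 4. They obtain a vector solution from a maximum rank distance code of $2L\times 2L$ matrices, and compare its size with the number of two-dimensional subspaces of $\mathrm{GF}(q')^4$. For large $L$, their separation is much greater than ours. Liu *et al.* [8] also obtain vector solutions for such networks from the Lovász local lemma and estimates on ranks of random matrices.

The route closest to ours is that of Cai, Chrisnata, Etzion, Schwartz and Wachter-Zeh [9]. Their *Kneser network* has source dimension 2, a relay for each $L$-dimensional subspace of $\mathrm{GF}(q)^{2L}$, and a receiver for each complementary pair. As in [10], [11], a scalar solution over $\mathrm{GF}(q')$ amounts to a coloring with $q'+1$ colors. The difficulty then lies in the chromatic number of a $q$-Kneser graph. They quote its value for $q\ge5$ or $L\le3$, and treat the remaining cases separately.

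We keep this coloring viewpoint and make one essential change.

- A receiver is attached to *every set* of relays from which the vector code can be decoded, whatever the size of the set.

With receivers for pairs only, a color class is a family of pairwise intersecting subspaces, and such families are hard to control. After the change, all subspaces in a color class share one nonzero vector. It remains to find a subspace that avoids $q'+1$ given vectors, which is done greedily. The proof needs no rank-metric codes, Gaussian coefficients, probabilistic estimates, number theory or results on Kneser graphs.

Section II fixes the model and proves the greedy lemma. Section III gives the network and proves the theorem. Section IV, on which the theorem does not depend, determines the exact alphabet sizes. Section V is a summary.

## II. Preliminaries

### A. Networks and Linear Codes

We use the model of [5]. A *multicast network* is a finite directed acyclic multigraph with a set of receivers and a source $s$, which is the only node without incoming edges. Write $In(v)$ and $Out(v)$ for the sets of edges entering and leaving a node $v$. The *source dimension* is $\omega=|Out(s)|$, and each receiver is reached from $s$ by $\omega$ edge-disjoint paths.

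A *vector linear code over* $\mathrm{GF}(q)^L$ gives each edge $e$ an $\omega L\times L$ matrix $\mathbf F_e$ over $\mathrm{GF}(q)$, called its *global encoding kernel*, subject to two rules:

- The juxtaposition $[\mathbf F_e]_{e\in Out(s)}$ is the identity matrix.
- If $e$ leaves a node $v\ne s$, then $\mathbf F_e=\sum_{d\in In(v)}\mathbf F_d\mathbf K_{d,e}$ for some $L\times L$ matrices $\mathbf K_{d,e}$.

When the source data form the row vector $\mathbf x\in\mathrm{GF}(q)^{\omega L}$, edge $e$ carries $\mathbf x\mathbf F_e$. The code is a *solution* if $[\mathbf F_e]_{e\in In(t)}$ has rank $\omega L$ at every receiver $t$. *Scalar* codes and solutions are the case $L=1$, in which the kernels are column vectors.

### B. A Lemma on Linear Maps

A *line* means a one-dimensional subspace. Each nonzero vector lies on exactly one line. Hence $\mathrm{GF}(q')^2$ is the union of $q'+1$ lines, and a space of dimension $L+1$ over $\mathrm{GF}(q)$ has
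$$\theta=1+q+\cdots+q^L$$
lines.

The next lemma is the classical bound of Bose and Burton [12] on blocking sets, stated for linear maps. We include the standard proof by projection.

**Lemma 1.** Given fewer than $\theta$ nonzero vectors in a finite-dimensional space $V$ over $\mathrm{GF}(q)$, there is a linear map $V\to\mathrm{GF}(q)^L$ that sends none of them to zero.

*Proof.* Use induction on $\dim V$. If $\dim V\le L$, take an injective linear map. Otherwise $V$ has at least $\theta$ lines, so some line $\ell$ contains none of the given vectors. Their images in $V/\ell$ are nonzero. Compose the quotient map with the map that induction provides for $V/\ell$. ∎

## III. A Multicast Network on Which Vector LNC Beats Scalar LNC

### A. The Construction

Call a set $S$ of $2L\times L$ matrices over $\mathrm{GF}(q)$ *decodable* if $[\mathbf A]_{\mathbf A\in S}$ has rank $2L$. Equivalently, no nonzero row vector $\mathbf x\in\mathrm{GF}(q)^{2L}$ satisfies $\mathbf x\mathbf A=\mathbf 0$ for all $\mathbf A\in S$.

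**Algorithm 1.** Given a prime power $q$ and an integer $L\ge2$, build the network $\mathcal M_{q,L}$ in three steps.

- Join the source $s$ to a node $u$ by two edges.
- For each $2L\times L$ matrix $\mathbf A$ over $\mathrm{GF}(q)$, add a *relay* $v_{\mathbf A}$ with one edge from $u$.
- For each decodable set $S$, add a receiver $t_S$ with one edge from each relay $v_{\mathbf A}$, $\mathbf A\in S$. ∎

A decodable set has at least two members, so each receiver is reached by two edge-disjoint paths. Thus $\mathcal M_{q,L}$ is a multicast network of source dimension 2.

### B. Vector and Scalar Linear Solvability

**Theorem 2.** For every prime power $q$ and every $L\ge2$, the network $\mathcal M_{q,L}$ has a vector linear solution over $\mathrm{GF}(q)^L$. It has no scalar linear solution over any $\mathrm{GF}(q')$ with $q'<q+q^2+\cdots+q^L$.

*Proof.* Let $u$ send $\mathbf x\mathbf A$ to $v_{\mathbf A}$, and let each relay forward what it receives. By the definition of a decodable set, this is a vector linear solution.

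Suppose there is a scalar linear solution over $\mathrm{GF}(q')$, where $q'+1<\theta$. Let $\mathbf f_{\mathbf A}\in\mathrm{GF}(q')^2$ be its kernel on the edge into $v_{\mathbf A}$. Let $\ell_0,\ldots,\ell_{q'}$ be the lines of $\mathrm{GF}(q')^2$. Every $2L\times L$ matrix over $\mathrm{GF}(q)$ belongs to at least one of the sets
$$S_i=\{\mathbf A:\mathbf f_{\mathbf A}\in\ell_i\},\qquad 0\le i\le q'.$$

No $S_i$ is decodable, since otherwise all kernels entering the receiver $t_{S_i}$ would lie in $\ell_i$ and have rank at most 1. So for each $i$ there is a nonzero $\mathbf x_i\in\mathrm{GF}(q)^{2L}$ with
$$\mathbf x_i\mathbf A=\mathbf 0\quad\text{for all }\mathbf A\in S_i.$$
By Lemma 1, some $2L\times L$ matrix $\mathbf A$ has $\mathbf x_i\mathbf A\ne\mathbf 0$ for all $0\le i\le q'$. This matrix belongs to no $S_i$, a contradiction. ∎

Since $q^L<q+\cdots+q^L$ for $L\ge2$, the main theorem of [5] follows.

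**Corollary 3.** For every prime $p$ and *every* $L\ge2$, the multicast network $\mathcal M_{p,L}$ has a vector linear solution over $\mathrm{GF}(p)^L$ and no scalar linear solution over any $\mathrm{GF}(q')$ with $q'\le p^L$.

**Remark.** As in [7], a receiver may have more than $\omega$ incoming edges, which the model of [5] allows. To obtain in-degree exactly 2, join each $t_S$ by two edges to a new node and make that node the receiver. This does not affect solvability. The network is large and is not minimal in the sense of [9], so the results of [9] on minimal networks do not follow from Theorem 2.

**Remark.** An intermediate step of [5], its Theorem 10, asserts that for $L$ in a progression $ml+1$, a member of the five-layer class $\mathcal N_{\omega,\mathbf d}$ separates $\mathrm{GF}(p)^L$ from $\mathrm{GF}(p^L)$. Corollary 3 covers all these dimensions with a different network, and we make no claim about that class.

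In the arXiv version of [5], the proofs of that step and of Proposition 9 appear to have a gap. They need the selected block diagonal matrices $\mathbf B_{jk}$ to have pairwise invertible differences. However, more matrices are selected than there are values of $j$, and two matrices with the same $j$ share their first diagonal block. Nothing in the present paper relies on those proofs.

## IV. The Exact Alphabet Sizes

The networks of [5, Theorem 4] have the further property that no alphabet smaller than $q^L$ admits even a vector linear solution. The same holds for $\mathcal M_{q,L}$, because it already contains a $(q^L+1,2)$-combination network. The count below is the usual one, as in [9].

**Proposition 4.** If $\mathcal M_{q,L}$ has a vector linear solution over $\mathrm{GF}(q')^{L'}$, then $q'^{L'}\ge q^L$.

*Proof.* Identify $\mathrm{GF}(q)^L$ with $\mathrm{GF}(q^L)$. The $q^L+1$ maps
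$$(x,y)\mapsto y\qquad\text{and}\qquad (x,y)\mapsto x+\alpha y,\quad\alpha\in\mathrm{GF}(q^L),$$
are $\mathrm{GF}(q)$-linear, and any two of them determine $(x,y)$. They therefore give $q^L+1$ relays, any two of which are the only inputs of some receiver.

Take a solution over $\mathrm{GF}(q')^{L'}$ and put $n=q'^{L'}$. The kernels entering these relays have left null spaces of dimension at least $L'$ in $\mathrm{GF}(q')^{2L'}$. Any two of these null spaces meet only in zero, since the corresponding receiver decodes. Counting nonzero vectors gives $(q^L+1)(n-1)\le n^2-1$, so $q^L\le n$. ∎

Next we show that no network of source dimension 2 improves on Theorem 2. The proof colors a subspace by a line in which it meets a fixed subspace, an idea familiar from colorings of $q$-Kneser graphs [13].

**Proposition 5.** If a multicast network of source dimension 2 has a vector linear solution over $\mathrm{GF}(q)^L$, then it has a scalar linear solution over every $\mathrm{GF}(q')$ with $q'\ge q+q^2+\cdots+q^L$.

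*Proof.* Let $(\mathbf F_e)$ be the vector solution, and fix a subspace $W\subseteq\mathrm{GF}(q)^{2L}$ of dimension $L+1$. Each $\mathbf F_e$ has rank at most $L$, so $\mathbf x\mapsto\mathbf x\mathbf F_e$ vanishes on some line $c(e)$ of $W$.

Choose these lines in topological order, subject to one rule: if all edges entering a node $v\ne s$ have the same line, give that line to all edges leaving $v$. This is possible because $\mathbf F_e=\sum_{d\in In(v)}\mathbf F_d\mathbf K_{d,e}$. A set of edges whose kernels have joint rank $2L$ cannot all have the same line. Hence the two source edges have different lines, and at least two lines occur among the edges entering each receiver.

Since $q'+1\ge\theta$, we can assign pairwise linearly independent vectors $\mathbf g(c)\in\mathrm{GF}(q')^2$ to the $\theta$ lines $c$ of $W$, giving the two unit vectors to the lines of the source edges. Put $\mathbf f_e=\mathbf g(c(e))$. At each node $v\neq s$, either the incoming vectors span $\mathrm{GF}(q')^2$, or all incoming and outgoing vectors are equal. Thus the $\mathbf f_e$ are the kernels of a scalar linear code. They have rank 2 at every receiver, so the code is a solution. ∎

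Theorem 2 and Propositions 4 and 5 together give the following.

**Corollary 6.** The smallest alphabet size of a vector linear solution of $\mathcal M_{q,L}$ is $q^L$. A scalar linear solution over $\mathrm{GF}(q')$ exists if and only if $q'\ge q+q^2+\cdots+q^L$.

For example, $\mathcal M_{2,2}$ has a vector linear solution with alphabet size 4, while its smallest scalar field is $\mathrm{GF}(7)$. For *minimal* networks of source dimension 2, the bound in Proposition 5 can be lowered to $q^L+q^{L-1}-1$ [9].

## V. Summary

The network $\mathcal M_{q,L}$ has a relay for every linear map $\mathrm{GF}(q)^{2L}\to\mathrm{GF}(q)^L$ and a receiver for every decodable set of relays, so it is vector linearly solvable by definition. A scalar solution over $\mathrm{GF}(q')$ would yield $q'+1$ nonzero vectors such that every one of these maps sends at least one of them to zero. Repeated projection shows that this requires $q'\ge q+\cdots+q^L$. This proves the main theorem of [5] over every finite base field and in every dimension $L\ge2$, with the largest separation possible at source dimension 2. The separate results of [5, Section IV], on networks that lose solvability when the alphabet grows, are not treated here.
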